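\documentclass[11pt,tightenlines,eqsecnum,aps,nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\cA{\mathcal{A}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}

\begin{document}

\title{Exact Probability Exponents in Multifield Inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Liouville measure for $N$ quadratic scalar fields of arbitrary masses, without using the slow roll approximation for the dynamics. The measure is placed on a Hubble surface $H_i$ and the spectral index is evaluated on a later surface $H_f$. When the lightest mass is compatible with the observed index, we prove that the probability of observational disagreement is $(H_f/H_i)^{\gamma}$, up to a factor $C^{\pm N}$ with $C$ an absolute constant. Here $\gamma=\sum_{m_j<m_c}(1-m_j^2/m_c^2)$, and $m_c$ is the lightest mass that is too heavy to be compatible. This follows from a two-sided estimate that applies to any continuous observable. For a sufficiently early initial surface, the probability of agreement tends to one or to zero as $N\to\infty$, according to the position of the lower edge of the mass distribution. This answers a question of Grumitt and Sloan. For equal masses we raise their lower bounds of 0.982 and 0.997 to 0.987 and 0.998, and extend them to all $N$. We also show that, contrary to their argument, the many-field limit depends on the initial surface.
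\end{abstract}

\maketitle

\section{Introduction}

\subsection{Inflation}

Inflation explains the flatness and homogeneity of the universe and supplies its primordial perturbations. The simplest realisation with several fields has the potential
\be
V=\frac12\sum_{j=1}^N m_j^2\phi_j^2=\frac12|M\phi|^2,\qquad M=\mathrm{diag}(m_1,\dots,m_N),\quad m_1\le\dots\le m_N .
\ee
We set $8\pi G=1$ and write $v=\dot\phi$. The spectral index at horizon crossing is~\cite{Bassett}
\be\label{ns}
n_s=1-6\epsilon+2\eta_{\sigma\sigma},\qquad \epsilon=\frac{|M^2\phi|^2}{2V^2},\qquad \eta_{\sigma\sigma}=\frac{|Mv|^2}{|v|^2\,V}.
\ee

Following Grumitt and Sloan~\cite{GS}, we say that a solution is in \emph{observational agreement} if (\ref{ns}) lies in the range $0.968\pm0.006$ when the Hubble rate passes a given value $H_f$. We call this event $\cO$. Equation (\ref{ns}) only defines the event, and the background equations will be treated exactly. Quadratic potentials conflict with current bounds on tensor modes~\cite{BK}, but they remain the standard test case for questions of measure. Our main estimate does not depend on the observable or on the range chosen.

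\subsection{The measure problem}

To assign a probability to $\cO$ we need a way of counting solutions. Gibbons, Hawking and Stewart proposed the Liouville measure~\cite{GHS}. In a flat universe it becomes finite once solutions that differ by a rescaling of the volume are identified on a surface $H=H_i$. The resulting probability depends on that surface~\cite{GT,SW}, because solutions expand by different amounts between two surfaces~\cite{CS}. We do not argue for a particular $H_i$. Our aim is to find how the probability depends on $N$, on the masses and on
\be
\Lambda=H_i/H_f\ge1 .
\ee

\subsection{Measures in single field inflation}

For one massive field, Belinsky et al.\ estimated that the fraction of solutions which fail to inflate falls as the inverse of the initial Hubble rate~\cite{BGKZ}. The attractor responsible for this was constructed rigorously as a centre manifold in~\cite{Rendall,AU}. Gibbons and Turok instead counted solutions at the end of inflation, and found that $n$ e-folds are suppressed by $e^{-3n}$~\cite{GT}.

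\subsection{Multifield inflation}

Li and Wang showed that the late time suppression becomes $e^{-3Nn}$ for $N$ slowly rolling fields~\cite{LW}. Work on early surfaces has relied on numerical sampling, or on the slow roll solution $\phi_j\propto e^{-m_j^2s}$~\cite{PS,KL}. Frazer showed that evolution sharpens the distribution of observables for two fields~\cite{Frazer}, and Easther et al.\ found narrow distributions numerically for $N=100$~\cite{Easther}. Christodoulidis, Roest and Rosati computed the typical many-field value of $n_s$ in slow roll for two priors~\cite{CRR}. They found that a spectrum with a mass gap returns to the single field prediction when inflation lasts long enough. These multifield studies do not give the rate at which atypical outcomes become rare.

Grumitt and Sloan derived the Liouville measure for $N$ fields~\cite{GS}. Using numerical solutions for equal masses, they obtained $P(\cO)\ge0.982$ for two fields and $P(\cO)\ge0.997$ for three. They argued from a ratio of surface areas that $P(\cO)\to1$ as $N\to\infty$ for every $H_i$, and they conjectured the same limit for unequal masses.

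We will determine the size of $1-P(\cO)$ for general masses. Suppose that the lightest field alone would give agreement, and let $m_c$ be the lightest mass that would not, with $m_c=\infty$ if there is none. Under the precise conditions of section~\ref{agree}, we prove that
\be\label{main}
C^{-N}\Lambda^{-\gamma}\le 1-P(\cO)\le C^{N}\Lambda^{-\gamma},\qquad \gamma=\sum_{m_j<m_c}\Big(1-\frac{m_j^2}{m_c^2}\Big),
\ee
for all $N$ and all $\Lambda\ge C$, where $C$ is an absolute constant. For equal masses $\gamma=N$, but a single heavier field can lower the exponent greatly. Since (\ref{main}) and the estimate behind it are uniform in $N$, we can take $N\to\infty$ at fixed $H_i$ and decide when the conjecture holds.

The structure of the answer has a precedent in probability theory. Bakhtin and Chen showed that a weakly perturbed system of fixed dimension leaves a repelling equilibrium along atypical directions with polynomially small probabilities, governed by a nested family of invariant manifolds~\cite{BC}. We do not use their theorems. Here the randomness lies in the initial data, there is an initial kinetic phase, and the dimension is unbounded.

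\section{The multifield equations of motion}\label{eom}

In a flat FRW universe with scale factor $a$ the equations are
\be\label{KG}
\dot v=-3Hv-M^2\phi,\qquad 6H^2=|v|^2+|M\phi|^2,\qquad \dot H=-\tfrac12|v|^2 .
\ee
All masses lie in a fixed interval $[m_-,m_+]$ with $m_->0$. Constants $c,C>0$ and moduli of continuity may depend on $m_\pm$, on $H_f$ and on any stated tolerance. \emph{They never depend on $N$, on the individual masses or on $H_i$.} We call such quantities uniform. The variables
\be
z=(x,y)=\frac{(v,M\phi)}{\sqrt6\,H}
\ee
identify each Hubble surface $\Sigma_H$ with the unit sphere in $\mathbb R^{2N}$. Subscripts $i$ and $f$ denote values on the initial and final surfaces.

We will use two monotonic quantities. First, $\frac{d}{dt}(a^3H)=a^3V\ge0$. Second, $\frac{d}{dt}(a^3|v|)\le a^3|M^2\phi|\le\sqrt6\,m_+Ha^3$, so that
\be\label{mono}
a^3(|v|-b)\ \text{is non-increasing},\qquad b=\sqrt{2/3}\;m_+ .
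\ee
In particular $|v|$ decreases while it exceeds $b$, and the conditions $|v|\le b$ and $|v|\le2b$ are each preserved in time.

Let us also check that passage between surfaces is well behaved. Suppose that $H$ stays in $[h,h']\subset(0,\infty)$ for a time $\tau$, and let $q$ be the maximum of $|v|$ during that time. Integrating the first equation of (\ref{KG}) gives
\be
\tau m_-(\sqrt6\,h-q)\le q\,(2+3h'\tau+m_+^2\tau^2).
\ee
Thus $q$ is bounded below. Since $|\dot v|$ is bounded above, $H$ drops by at least a positive amount that depends only on $\tau,h,h'$ and $m_\pm$. Every non-zero solution therefore crosses every Hubble surface exactly once.

For a state with $H\ge H_f$, let $Z(\phi,v)$ be the point $z_f$ at which its solution crosses $\Sigma_{H_f}$. On a range $H_f\le H\le h'$ the crossing time is bounded and the equations are uniformly Lipschitz, so nearby solutions stay close. When the first of them reaches $H_f$, the lower bound on the drop in $H$ forces the other to reach it soon afterwards. Hence $Z$ has a uniform modulus of continuity on each such range.

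\section{The $N$-field measure}

After the volume direction is removed, the Liouville measure on $\Sigma_H$ is proportional to the form~\cite{GS}
\be
\sum_k v_k\,d\phi_k\wedge\prod_{j\ne k}(d\phi_j\wedge dv_j).
\ee
Up to sign this is the contraction of $d^N\phi\,d^Nv$ with $v\cdot\partial_v$. Since $v\cdot\partial_vH=|v|^2/6H$, the normalised measure is
\be\label{meas}
dP_H=2|x|^2\,d\sigma ,
\ee
where $\sigma$ is the uniform probability on the sphere. We write $P=P_{H_i}$. Integrating over $x$, we find that $y$ has the density
\be\label{dens}
p(y)=\frac{c_N}{|B^N|}\,(1-|y|^2)^{N/2},\qquad c_N=\frac{\Gamma(N+1)}{\Gamma(N/2+1)^2}\in[1,2^N],
\ee
on the unit ball $B^N$. An ellipsoid in $y$ therefore has probability at most $2^N$ times the product of its semi-axes. If it lies within $|y|\le\frac12$, its probability is at least $(3/4)^{N/2}$ times that product.

The measures on two surfaces are related by the volume weighting discussed in~\cite{CS,LW}, which we need in exact form. The flow (\ref{KG}) has divergence $-3NH+\dot H/H$, so it preserves $a^{3N}H^{-1}d^N\phi\,d^Nv$. The flux of this density through $\Sigma_H$ is a constant multiple of $(a^3H^2)^N dP_H$. Solutions that meet either surface tangentially have $v=0$ there and form a null set. Equating the two fluxes, we obtain for any Borel set $U\subset\Sigma_{H_f}$
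\be\label{transport}
P(z_f\in U)=\Lambda^{-N}\int_U\Big(\frac{a_f^3H_f}{a_i^3H_i}\Big)^{N}dP_{H_f}\ \ge\ \Lambda^{-N}P_{H_f}(U).
\ee
The inequality holds because $a^3H$ is non-decreasing. For the same reason, $\Lambda^NP(z_f\in U)$ is non-decreasing in $\Lambda$.

\section{Equal mass fields}\label{equal}

We begin with a bound on the kinetic energy that is valid for any masses. Take $0<x_0<1$, put $y_0=\sqrt{1-x_0^2}$, and suppose that $\kappa=m_+/(3H_fx_0)<1$. If $|x_f|\ge x_0$, then (\ref{mono}) gives
\be
a_f^3H_f(1-\kappa)|x_f|\le a_i^3H_i .
\ee
We insert this in (\ref{transport}). The factor $|x_f|^{-N}$ cancels the dependence of (\ref{dens}) on $y$, which leaves
\be\label{kin}
P(|x_f|\ge x_0)\le c_N\Big(\frac{y_0}{(1-\kappa)\Lambda}\Big)^N .
\ee

Now let all the masses equal $m$. Then $1-n_s=4m^2/V=4m^2/(3H_f^2|y_f|^2)$. The parameters used in~\cite{GS} are $m=1.1\times10^{-6}$, $H_f=7.42\times10^{-6}$ and $H_i=9.15\times10^{-5}$. Only their ratios matter, and they give $1-n_s=0.029303/|y_f|^2$. Agreement is thus equivalent to $|y_f|\ge y_0$, where
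\be\label{numbers}
y_0\simeq0.8781,\qquad x_0\simeq0.4784,\qquad \kappa\simeq0.1033 .
\ee
With $\Lambda\simeq12.33$, equation (\ref{kin}) becomes
\be\label{explicit}
P(\cO)\ge1-c_N(0.0795)^N\ge1-(0.159)^N .
\ee
Using $c_2=2$, $c_3=32/3\pi$ and $c_4=6$, we obtain the lower bounds $0.987$, $0.998$ and $0.9997$ for two, three and four fields.\footnote{For $N=1$, (\ref{transport}) and (\ref{explicit}) give $0.898\le P(\cO)\le0.924$. With the criterion (\ref{ns}) we therefore do not reproduce the single field value $0.9653$ quoted in~\cite{GS}.}

\section{The multifield attractor}\label{attractor}

For unequal masses we must know where on the attractor a solution arrives. We will show that this is determined by an orbit of the linear slow roll flow, with an error that vanishes uniformly as the starting energy increases.

\subsection{The slow region}

Let $\cS$ be the region $|v|\le2b$, $H\ge H_0$. The constant $H_0\ge H_f$ will be taken large, and until it is fixed the other constants do not depend on it. We introduce
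\be
\psi=\phi+\frac{v}{3H},\qquad ds=\frac{dt}{3H},
\ee
and use a prime for $d/ds$. The equations (\ref{KG}) imply exactly
\be\label{slow}
\psi'=-M^2\psi+\frac{G(v)}{H},\qquad v'=-9H^2v-3HM^2\phi,\qquad G(v)=\tfrac13M^2v+\tfrac12|v|^2v .
\ee
In $\cS$ the function $G$ is uniformly bounded and Lipschitz. For large $H_0$ we also have $c|\psi|\le H\le C|\psi|$, and hence $|\psi|'\le-\frac12m_-^2|\psi|$. As long as a solution remains in $\cS$, it follows that
\be\label{int}
\int_0^sH^{-k}\,ds\le CH(s)^{-k}\qquad(k=1,2).
\ee
Variation of constants in (\ref{slow}) then gives
\be\label{lin}
\big|\psi(s)-e^{-M^2s}\psi(0)\big|\le C/H(s).
\ee

\subsection{Comparing two solutions}

The error in (\ref{lin}) need not be small near $H_f$, so we also require a stability estimate. Take two solutions, the second marked by a bar, that start in $\cS$ with $|\psi-\bar\psi|\le1$. We follow them at equal $s$ until one of the Hubble rates reaches $H_0$, and write $\Delta$ for differences.

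By (\ref{lin}), $|\Delta\psi|\le2$ throughout. Thus $|\Delta H|\le C$, and $H/2\le\bar H\le2H$ if $H_0$ is large. Put $u=|\Delta\psi|$ and $w=|\Delta v|$. We have
\be
\sqrt6\,|\Delta H|\le w+m_+|\Delta\phi|,\qquad |\Delta\phi|\le u+\frac{w}{3H}+\frac{C|\Delta H|}{H^2},
\ee
and so $|\Delta H|+|\Delta\phi|\le C(u+w)$ for large $H_0$. We now subtract the two copies of (\ref{slow}) and use $|\bar\phi|\le CH$. In the sense of upper derivatives, this gives
\be
u'\le C_1\Big(\frac wH+\frac u{H^2}\Big),\qquad w'\le-9H^2w+CH(u+w).
\ee
Consider $E=u+C_1w/H^3$. Since $(H^{-3})'=\frac92|v|^2H^{-3}\le CH^{-3}$, we find
\be
E'\le\frac{Cu}{H^2}+\frac{C_1w}{H}\Big(1-9+\frac CH\Big)\le\frac{CE}{H^2}
\ee
once $H_0$ is large enough. We now fix $H_0$.

By (\ref{int}) and Gronwall's inequality, $E\le CE(0)\le C\,(u(0)+H(0)^{-3})$. At the final time both Hubble rates lie in $[H_0,2H_0]$. There $E$ controls the distance between the two states, and $Z$ is uniformly continuous by section~\ref{eom}. We conclude that there is a uniform non-decreasing function $\omega$, with $\omega(r)\to0$ as $r\to0$, such that any two states in $\cS$ satisfy
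\be\label{stab}
\big|Z(\phi,v)-Z(\bar\phi,\bar v)\big|\le\omega\big(|\psi-\bar\psi|+1/H\big).
\ee
The restriction $|\psi-\bar\psi|\le1$ is removed by setting $\omega(r)=2$ for $r\ge1$.

\subsection{Labelling the attractor}

Let $|\xi|$ be large and $S\ge0$, and release a solution from rest at $\phi=e^{M^2S}\xi$. For $s\le S$ the linear orbit has norm at least $|\xi|$. By (\ref{lin}) the solution therefore remains in $\cS$ up to $s=S$, and at that time $|\psi-\xi|\le C/|\xi|$. Equation (\ref{stab}) gives
\be\label{cauchy}
\big|Z(e^{M^2S}\xi,0)-Z(\xi,0)\big|\le\omega(C/|\xi|)\qquad\text{for all }S\ge0 .
\ee
Every non-zero linear orbit tends to infinity in the past. Applying (\ref{cauchy}) far back along the orbit shows that
\be
\Psi(\xi)=\lim_{S\to\infty}Z(e^{M^2S}\xi,0)
\ee
exists for all $\xi\ne0$. By construction $\Psi(e^{-M^2s}\xi)=\Psi(\xi)$.

For $|\xi|,|\bar\xi|\ge\frac12$ and large $S$, equations (\ref{stab}) and (\ref{cauchy}) give
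\be
|\Psi(\xi)-\Psi(\bar\xi)|\le\omega\big(e^{m_+^2S}|\xi-\bar\xi|+Ce^{-m_-^2S}\big)+2\,\omega\big(Ce^{-m_-^2S}\big).
\ee
Choosing $S$ first, we see that $\Psi$ has a uniform modulus of continuity on $|\xi|\ge\frac12$. By invariance it is continuous at every $\xi\neq0$. Finally, we compare $(\phi,v)$ with $(\phi,0)$ in (\ref{stab}) and use (\ref{cauchy}). Every state in $\cS$ with $H$ sufficiently large then obeys
\be\label{label}
|Z(\phi,v)-\Psi(\phi)|\le2\,\omega(C/H).
\ee

We call the image of $\Psi$ the attractor, $\cA\subset\Sigma_{H_f}$. It contains a nested family of compact sets. Let $\cA_{<\mu}$ be the image of those $\xi$ whose non-zero components all have mass less than $\mu$, and define $\cA_{\le\mu}$ similarly. On these sets the heavier fields and their velocities vanish. We adopt the conventions $\cA_{<\infty}=\cA$ and $\cA_{\le\infty}=\Sigma_{H_f}$.

\subsection{The kinetic phase}

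Typical initial data do not lie in $\cS$. Given $\delta>0$, choose $H_1\ge\max(H_0,m_+)$ so that states in $\cS$ with $H\ge H_1$ have $|\phi|\ge1$ and an error of at most $\delta/2$ in (\ref{label}). Assume that $H_i\ge H_1$, and let $K$ be the event that $|v|>2b$ on $\Sigma_{H_1}$. Equation (\ref{kin}), with $H_1$ in place of $H_f$ and $\kappa=\frac12$, gives
\be\label{PK}
P(K)\le(4H_1/H_i)^N .
\ee

While $|v|\ge2b$, equation (\ref{mono}) implies $(a/a_i)^3\le3H_i/m_+$. Since $|d\phi/d\ln a|\le\sqrt6$, the fields move during this phase by at most
\be
D=\sqrt{2/3}\,\ln(3H_i/m_+).
\ee
Outside $K$ we may apply (\ref{label}) at the first time when $|v|\le2b$. Hence there is a displacement $d$, depending on the solution, with
\be\label{offK}
|z_f-\Psi(\phi_i+d)|\le\delta/2,\qquad |d|\le D,\qquad 1\le|\phi_i+d|\le\sqrt6\,H_i/m_- .
\ee
Moreover,
\be\label{noK}
K\ \text{does not occur if}\quad|\phi_i|>D+\sqrt6\,H_1/m_-,
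\ee
because in that case $H>H_1$ throughout the kinetic phase.

\section{Unequal mass fields}\label{unequal}

We can now estimate the probability of arriving near each part of the attractor. Define
\be\label{gamma}
\gamma(\mu)=\sum_{m_j<\mu}\Big(1-\frac{m_j^2}{\mu^2}\Big),\qquad\gamma(\infty)=N .
\ee
Fix $0<\delta\le1$, and take $H_1$ as above. Choose $r\le\frac14$ so that $\Psi$ changes by less than $\delta/2$ between points of $\{|\xi|\ge\frac12\}$ that are at most $2r$ apart. Throughout this section $\Lambda$ exceeds a uniform constant, and $\mu\in[m_-,m_+]\cup\{\infty\}$.

\subsection{An upper bound}

Consider the event that $z_f$ is at distance at least $\delta$ from $\cA_{<\mu}$. For $\mu=\infty$ it is contained in $K$ by (\ref{offK}), so its probability is at most $C^N\Lambda^{-N}$. For $\mu\le m_1$ we have $\gamma(\mu)=0$ and no bound is needed.

In the remaining cases, call a field light if $m_j<\mu$ and heavy otherwise. Suppose that the event occurs outside $K$. Choose $s\ge0$ so that $\theta=e^{-M^2s}(\phi_i+d)$ is a unit vector. The heavy part of $\theta$ has norm at least $r$. If it did not, we could delete it and use (\ref{offK}) to find a point of $\cA_{<\mu}$ at distance less than $\delta$ from $z_f$. Hence $r\le e^{-\mu^2s}\sqrt6\,H_i/m_-$, that is,
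\be
s\le S=\mu^{-2}\ln\frac{\sqrt6\,H_i}{m_-r}.
\ee
It follows that
\be
|e^{-M^2S}\phi_i|\le1+De^{-m_-^2S}\le2 .
\ee
The last step holds because $D$ grows logarithmically with $\Lambda$, whereas $e^{m_-^2S}\ge c\Lambda^{m_-^2/m_+^2}$.

The light components of $y_i$ therefore lie in an ellipsoid with semi-axes
\be\label{ell}
C\Lambda^{m_j^2/\mu^2-1}.
\ee
The heavy components lie in the unit ball. The product of these two sets is contained in an $N$-dimensional ellipsoid whose semi-axes are larger by a factor $\sqrt2$. By (\ref{dens}) its probability is at most $C^N\Lambda^{-\gamma(\mu)}$. Adding (\ref{PK}) changes only the constant.

\subsection{A lower bound}

Let $\mu$ be finite and $z\in\cA_{\le\mu}$. Then $z=\Psi(\theta)$ for a unit vector $\theta$ that has no components of mass above $\mu$. Let $M_\mu$ be the diagonal matrix with entries $\min(m_j,\mu)$, and now define $S$ by $e^{\mu^2S}=H_i/2m_+$. Consider all initial data with
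\be\label{set}
\phi_i=e^{M_\mu^2S}(\theta+\zeta),\qquad|\zeta|\le r .
\ee
These have $|y_i|\le\frac12$. They also have $|\phi_i|\ge\frac34e^{m_-^2S}$, so (\ref{noK}) excludes $K$ for every direction of the initial velocity. Furthermore,
\be
\big|e^{-M^2S}(\phi_i+d)-\theta\big|\le r+De^{-m_-^2S}\le2r .
\ee
The invariance of $\Psi$ and (\ref{offK}) now give $|z_f-z|<\delta$.

In the variable $y$, the set (\ref{set}) is an ellipsoid. Its semi-axes are at least $c\Lambda^{m_j^2/\mu^2-1}$ for $m_j<\mu$, and at least $c$ for the other fields. By (\ref{dens}) its probability is at least $C^{-N}\Lambda^{-\gamma(\mu)}$.

For $\mu=\infty$ we use (\ref{transport}). Any ball of radius $\delta$ on the sphere contains a ball of radius $\delta/8$ on which $|x|\ge\delta/8$. The sphere can be covered by at most $(1+16/\delta)^{2N}$ balls of that radius. By (\ref{meas}), the original ball therefore has $P_{H_f}$-measure at least $C^{-N}$.

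Together the two bounds give our main estimate. \emph{For each $\delta>0$ there is a constant $C=C(\delta,m_\pm,H_f)$ such that, for all $N$, all masses in $[m_-,m_+]$, all $\mu\in[m_-,m_+]\cup\{\infty\}$ and all $\Lambda\ge C$,}
\begin{align}
P\big(\mathrm{dist}(z_f,\cA_{<\mu})\ge\delta\big)&\le C^N\Lambda^{-\gamma(\mu)},\label{upper}\\
P\big(|z_f-z|<\delta\big)&\ge C^{-N}\Lambda^{-\gamma(\mu)}\qquad\text{\emph{for every} }z\in\cA_{\le\mu}.\label{lower}
\end{align}

\subsection{The leading coefficient}

For a fixed set of masses we can also find the coefficient of $\Lambda^{-\gamma(\mu)}$. Let $\mu$ be one of the masses, and let $k<N$ be the number of fields lighter than $\mu$. Let $f$ be a continuous function on $\Sigma_{H_f}$ that vanishes within a distance $\delta$ of $\cA_{<\mu}$.

Write $y_j=\Lambda^{m_j^2/\mu^2-1}w_j$ for $j\le k$, and let $\tilde y$ denote the other components of $y_i$. The Jacobian of this substitution is $\Lambda^{-\gamma(\mu)}$. The event $K$ contributes $O(\Lambda^{-N})$ to the mean of $f(z_f)$, which is negligible because $\gamma(\mu)<N$. Outside $K$, (\ref{ell}) confines the support of $f(z_f)$ to a fixed bounded range of $w$.

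Let $\Pi$ be the projection on the fields of mass exactly $\mu$, and put $L=M/(\sqrt6H_f)$ and $e^{\mu^2S}=\Lambda$. At fixed $(w,\tilde y)$ with $\Pi\tilde y\ne0$, we have $|\phi_i|\to\infty$ in proportion to $\Lambda$, and
\be
e^{-M^2S}(\phi_i+d)\to L^{-1}(w,\Pi\tilde y).
\ee
By (\ref{noK}), equation (\ref{offK}) eventually applies with any tolerance, for every direction of the initial velocity. Dominated convergence then gives
\be\label{coef}
\lim_{\Lambda\to\infty}\Lambda^{\gamma(\mu)}\!\int f(z_f)\,dP=\int_{\mathbb R^k}\!dw\int_{|\tilde y|<1}\!d\tilde y\;p(0,\tilde y)\,f\big(\Psi(L^{-1}(w,\Pi\tilde y))\big).
\ee

The case $\mu=\infty$ is simpler. If $U$ lies at a positive distance from $\cA$, then $\Lambda^NP(z_f\in U)$ is non-decreasing by (\ref{transport}) and bounded by (\ref{upper}). It therefore converges.

\section{The probability of observational agreement}\label{agree}

To apply these estimates we need the values of $n_s$ on the attractor. From now on the masses are at most $H_f$. Let $\langle m^2\rangle_V$ and $\langle m^2\rangle_T$ be the averages of $m_j^2$ with weights proportional to $m_j^2\phi_j^2$ and to $v_j^2$ respectively. Then (\ref{ns}) reads
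\be\label{nsav}
1-n_s=\frac{6\langle m^2\rangle_V-2\langle m^2\rangle_T}{V}.
\ee

A solution released from rest satisfies $v_j=-m_j^2\ell_j\phi_j$, where
\be
\dot\ell_j=1-3H\ell_j+m_j^2\ell_j^2
\ee
and $\ell_j=0$ initially. Let $\ell_0$ solve the same equation with zero mass. Since $H$ decreases, $\ell_0\le1/3H$, and so $m_j^2\ell_0^2\le\frac19$ up to the final surface. This makes $\frac65\ell_0$ a supersolution for each $j$. By comparison,
\be\label{ells}
\ell_0\le\ell_1\le\dots\le\ell_N\le\tfrac65\ell_0 .
\ee
Next, $|v|\le b$ gives $-\dot H/H^2\le\frac13$. If $n$ e-folds separate the release from the final surface, then
\be
\ell_0=\int\Big(\frac a{a_f}\Big)^3dt\ge\frac1{H_f}\int_0^ne^{-10n'/3}\,dn' .
\ee
The points of $\cA$ are limits of such solutions with $n\to\infty$. Passing to a subsequence, we see that they satisfy $v_j=-m_j^2\ell_j\phi_j$ and (\ref{ells}), with $\ell_0\ge3/(10H_f)$.

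If no field heavier than $\beta$ is excited, (\ref{mono}) holds with $\beta$ in place of $m_+$. On $\cA_{\le\beta}$ we therefore have
\be\label{Vb}
3H_f^2-\beta^2/3\le V\le3H_f^2 .
\ee
Both $V$ and $|v|$ are thus uniformly bounded below on $\cA$. It follows that $n_s$ is uniformly Lipschitz in a neighbourhood of $\cA$ of uniform size.

Now take a point of $\cA$ whose excited masses lie in $[\alpha,\beta]$, with $\beta^2\le2\alpha^2$. The ratio of the kinetic weight to the potential weight is proportional to $m_j^2\ell_j^2$. It increases with the mass, and it varies by a factor of at most $2(6/5)^2<3$. Hence
\be
\langle m^2\rangle_V\le\langle m^2\rangle_T,\qquad\langle m^2\rangle_T-\alpha^2\le3\big(\langle m^2\rangle_V-\alpha^2\big).
\ee
Substituting in (\ref{nsav}) and using (\ref{Vb}), we obtain
\be\label{band}
\frac{4\alpha^2}{3H_f^2}\le1-n_s\le\frac{4\beta^2}{3H_f^2-\beta^2/3}.
\ee

Agreement requires $0.026\le1-n_s\le0.038$. We therefore call a mass $m$
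\be\label{adm}
\begin{array}{ll}
\text{admissible if}&0.1397\le m/H_f\le0.1685,\\
\text{inadmissible if}\quad&m/H_f\le0.1394\ \text{ or }\ m/H_f\ge0.1689 .
\end{array}
\ee
By (\ref{band}), every point of $\cA$ built from admissible fields lies inside the allowed range by a fixed margin. Every point built from fields of one inadmissible mass lies outside it by a fixed margin. The two narrow gaps in (\ref{adm}) reflect the precision of (\ref{band}). The mass used in~\cite{GS}, $m=0.1482H_f$, is admissible.

Suppose that $m_1$ is admissible and that no mass falls in the gaps. Let $m_c$ be the lightest inadmissible mass, or $\infty$ if there is none. A neighbourhood of $\cA_{<m_c}$ of fixed size gives agreement, so (\ref{upper}) bounds $1-P(\cO)$ from above.

For the lower bound we need a ball of fixed size that gives disagreement. If $m_c$ is finite, we centre it on a point of $\cA_{\le m_c}$ at which only a field of mass $m_c$ is excited. If $m_c=\infty$, then (\ref{nsav}) gives $1-n_s\ge2m_1^2/V$ wherever it is defined, and we centre the ball on a point with $y=0$. In both cases (\ref{lower}) applies.

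We may take $m_-=0.1397H_f$ and $m_+=H_f$, and only ratios to $H_f$ enter. We have thus proved (\ref{main}). \emph{There is an absolute constant $C$ with the following property. If all masses are at most $H_f$, the lightest is admissible and none falls in the gaps of (\ref{adm}), then for every $N$ and every $\Lambda\ge C$,}
\be\label{main2}
C^{-N}\Lambda^{-\gamma(m_c)}\le1-P(\cO)\le C^N\Lambda^{-\gamma(m_c)} .
\ee

As an example, take the mass $m$ of~\cite{GS}. One such field gives $\gamma=1$ and two give $\gamma=2$, but the pair $(m,1.2m)$ gives only $\gamma=11/36$. The second field has made convergence slower than it was for a single field. Adding further fields of mass at least $m_c$ never changes the exponent.

One may prefer the horizon crossing formula $1-n_s=2\epsilon+4/|\phi|^2$, which accounts for super-horizon evolution~\cite{KL,CRR}. It equals $2(\langle m^2\rangle_V+1/\langle m^{-2}\rangle_V)/V$. It too obeys (\ref{band}), reduces to $4m^2/V$ for equal masses, and is large when $V$ is small. All our conclusions hold for it unchanged.

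\section{The limit as $N\rightarrow\infty$}

\subsection{Dependence on the masses}

Consider a sequence of models with masses in $[m_-,H_f]$, whose empirical mass distributions converge weakly to $\nu$. Let $m_0$ be the lowest point of the support of $\nu$. Fix small $r,\delta>0$ and put $\mu=m_0+r$. Then
\be
\frac{\gamma(\mu)}N\to g=\int_{m<\mu}\Big(1-\frac{m^2}{\mu^2}\Big)d\nu>0 .
\ee
We apply (\ref{upper}) with $m_+=2H_f$. For large $N$, the probability that $z_f$ is not within $\delta$ of $\cA_{<\mu}$ is at most $(C\Lambda^{-g/2})^N$. This tends to zero once $\Lambda$ exceeds a threshold that is independent of $N$.

Only $o(N)$ fields have mass below $m_0-r$. Since $P\le2\sigma$, the mean of their share of the initial energy tends to zero. The energy of each field is non-increasing, so their final share is at most $\Lambda^2$ times their initial share. It therefore tends to zero in probability.

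With probability tending to one, $z_f$ is thus within $\delta$ of a point of $\cA_{<\mu}$ whose components of mass below $m_0-r$ have norm at most $2\delta$. Because $V$ and $|v|$ are bounded below on $\cA$, both averages in (\ref{nsav}) equal $m_0^2+O(r+\delta)$ at that point. By (\ref{Vb}), the value of $1-n_s$ at $z_f$ is within $O(r+\delta)$ of the interval (\ref{band}) with $\alpha=\beta=m_0$.

Taking $r$ and $\delta$ small compared with the margins in (\ref{adm}), we reach the following conclusion. \emph{There is a threshold $\Lambda_0$, depending only on $\nu$, $m_-$ and $H_f$, such that for every fixed $\Lambda\ge\Lambda_0$,}
\be\label{limit}
\lim_{N\to\infty}P(\cO)=
\begin{cases}
1&\text{if $m_0$ is admissible},\\
0&\text{if $m_0$ is inadmissible}.
\end{cases}
\ee

The conjecture of~\cite{GS} therefore holds for early surfaces when the lower edge of the distribution is admissible, even if most of the fields are too heavy. It is not enough for the lightest field to be admissible. For instance, take one field of the mass $m$ used above and $N-1\ge1$ fields of mass $2m$. For each $N$, equation (\ref{main2}) shows that $P(\cO)\to1$ as $\Lambda\to\infty$, with $\gamma=3/4$. For each large fixed $\Lambda$, however, (\ref{limit}) gives $P(\cO)\to0$ as $N\to\infty$. The two limits do not commute.

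\subsection{Dependence on the initial surface}

A condition on $\Lambda$ is necessary even for equal masses. Take the values of $m$ and $H_f$ from section~\ref{equal}, and let $\rho=m|\phi|/(\sqrt6H_f)$. This starts at $\Lambda|y_i|$ and ends at $|y_f|$. Whenever $|v|\ge\sqrt6\,x_0H_f$, the relation $\dot H=-|v|^2/2$ gives
\be\label{drift}
|\dot\rho|\le\frac{m|v|}{\sqrt6H_f}\le\kappa\,\frac{|\dot H|}{H_f}.
\ee

The condition on $|v|$ holds whenever $\rho\le y_0$ and $H\ge H_f$. So if $\Lambda|y_i|+\kappa(\Lambda-1)<y_0$, then $\rho$ never reaches $y_0$ and the solution disagrees. Conversely, a solution that disagrees has $|v_f|>\sqrt6\,x_0H_f>b$. By (\ref{mono}) its speed was larger at all earlier times, and (\ref{drift}) gives $\Lambda|y_i|<y_0+\kappa(\Lambda-1)$.

By (\ref{dens}), $|y_i|^2$ has the beta distribution with parameters $(N/2,N/2+1)$. Hence $|y_i|\to1/\sqrt2$ in probability. The two conditions above then yield the thresholds $\Lambda=(y_0\pm\kappa)/(2^{-1/2}\pm\kappa)$, and with (\ref{numbers}) we obtain
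\be\label{threshold}
\lim_{N\to\infty}P(\cO)=
\begin{cases}
0&\text{if }1\le\Lambda\le1.21,\\
1&\text{if }\Lambda\ge1.29 .
\end{cases}
\ee

The area argument of~\cite{GS} misses the first case because it concentrates the fields at the largest allowed radius. The Liouville measure instead concentrates them where the kinetic and potential energies are equal.

\section{Conclusions}

We have determined how the Liouville measure on an early Hubble surface is distributed on a later one, for any number of quadratic fields. It concentrates on a nested family of attractors. The probability of finding fields of mass $\mu$ still excited falls as $\Lambda^{-\gamma(\mu)}$, and the upper and lower bounds (\ref{upper}) and (\ref{lower}) agree up to a constant factor per field. For a fixed model, (\ref{coef}) gives the leading coefficient.

For the spectral index these bounds give the exact exponent (\ref{main2}) and the zero--one law (\ref{limit}). Many fields make agreement likely when a positive fraction of them sit at an admissible lower edge of the spectrum, and when the initial surface is early enough. For equal masses we obtained the explicit bounds (\ref{explicit}), and we located the transition in $H_i$ between $1.21H_f$ and $1.29H_f$. Increasing the number of fields therefore does not remove the dependence on the initial surface.

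Some questions remain open. We have not computed the constant $C$ for unequal masses, and our bounds on $n_s$ leave the two narrow mass ranges in (\ref{adm}) undecided. The estimates also require the masses to stay away from zero. Gapless spectra behave differently in slow roll~\cite{CRR}, and these, together with interacting fields, are the natural next cases to study.

\end{document}
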